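\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T_D}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\BPr}{\mathbb P^{\mathrm{br}}_{N,m}}
\newcommand{\BEx}{\mathbb E^{\mathrm{br}}_{N,m}}
\newcommand{\wt}{\widetilde}
\title{A short proof of the distance and range transitions\\for random walk bridges on Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.8em}
\begin{abstract}
Benjamini showed that on vertex-transitive Ramanujan graphs of logarithmic
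girth, the height and the range of a random walk bridge change within a
bounded window of lengths, in which the normalized range has a two-point
limiting law. We give a short proof based on one estimate: for events invariant
under the symmetries of the rooted covering tree, the lifted bridge is
asymptotically a mixture of the tree bridge and the unconditioned tree walk.
The return estimate is the case of the sure event, and the range law reduces
to a computation of means. The first-return estimate and supercritical
concentration follow as well. Vertex transitivity is not needed.
\end{abstract}

\section{Introduction}

Take a random walk bridge of logarithmic length on a Ramanujan graph of large
girth, and lift it to the covering tree. If the lift ends where it began, it
is a tree bridge. If it does not, it is a tree walk conditioned to end at one
of the other preimages of the starting vertex. Benjamini~\cite{B} proved that
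the second alternative takes over from the first within a bounded number of
steps, and that the two have different heights and different ranges.

The point of this note is that the second conditioning is almost invisible.
Each distant sphere of the tree, of the right parity, contains nearly the same
proportion of preimages of the starting vertex. Given the shape of the lifted
path, its endpoint is uniform on a sphere. Ending at a distant preimage
therefore says almost nothing about the shape. Once this is quantified, the
two atoms in the range law come from two laws of large numbers on the tree,
one for the bridge and one for the free walk.

A transition of this kind was suggested by Benjamini, Izkovsky and
Kesten~\cite{BIK}, who also found the range constant of the tree bridge. The
square-root height of that bridge is known from Bougerol and
Jeulin~\cite{BJ}. Both facts are reproved below. Conditioning on the distance
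in the covering tree is the device used for cutoff by Lubetzky and
Sly~\cite{LS} and by Lubetzky and Peres~\cite{LP}; we apply it jointly with an
event of the whole path. The only previous proof of the transition known to us
is that of~\cite{B}, from which we keep the distinction between closed and
nonclosed lifts, the Dyck path description of the tree bridge, and the idea of
splitting an expansion below the girth.

\section{Setup and statements}

Fix $D\ge3$ and put $q=D-1$. Throughout, $G_N$ is a connected simple
$D$-regular graph with $N$ vertices, girth $g_N$ and an arbitrary root $o$.
No transitivity is assumed. Simple random walk $X$ starts at $o$ and has
transition matrix $P_N$. Let $a_N$ be $2$ if $G_N$ is bipartite and $1$
otherwise. In the notation of~\cite{B},
\begin{gather*}
 \rho=\frac{2\sqrt q}{D},\qquad \gamma=-\log\rho,\qquad s_N=\frac{a_N}N,\qquad
 \alpha=\frac{D-2}{2q},\qquad \beta=\frac{D-2}{q},\\
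 b_D=\frac{2^{3/2}Dq}{\sqrt\pi(D-2)^2},\qquad
 m_N^*=\frac{\log N-\frac32\log\log N+\log(b_D\gamma^{3/2}/a_N)}{\gamma}.
\end{gather*}
We always assume that $G_N$ is \emph{Ramanujan}: the spectrum of $P_N$ is
contained in $[-\rho,\rho]\cup\{-1,1\}$.

Let $u_N(r)=P_N^r(o,o)$, and let $f_N(r)$ be the probability that the first
return to $o$ occurs at time $r$. The same quantities for the $D$-regular tree
$\TT$ are $t_r$ and $f_{\mathbb T}(r)$. The bridge length $m=m_N$ is always
even, and $\BPr=\PP(\,\cdot\mid X_m=o)$. Set
\[
 H_m=\max_{0\le j\le m}d_{G_N}(o,X_j),\qquad
 W_m=\frac{|\{X_0,\ldots,X_{m-1}\}|}{m},\qquad
 \theta_N=\frac{t_m}{s_N+t_m}.
\]
The notation $Z_N=\Theta_{\PP}(b_N)$ means that
$\liminf_N\PP(M^{-1}\le Z_N/b_N\le M)\to1$ as $M\to\infty$.

For vertex-transitive graphs, the following are Theorems 1--4 of~\cite{B}.
The first concerns the height.

\begin{theorem}\label{thm:height}
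Let $g_N\ge c\log N$ with $c>0$ fixed, and let $m\asymp\log N$.
\begin{enumerate}
\item When $m-m_N^*\to-\infty$, the bridge has $H_m=\Theta_{\PP}(\sqrt{\log N})$.
\item When $m-m_N^*\to+\infty$, we have
$\BPr(\lfloor g_N/2\rfloor\le H_m\le m/2)\to1$.
\item Whenever $\sqrt{\log N}\ll r_N\ll\log N$, we have
$\BPr(H_m\le r_N)=\theta_N+o(1)$. This tends to $(1+e^{\gamma x})^{-1}$ when
$m-m_N^*\to x\in\mathbb R$.
\end{enumerate}
\end{theorem}

The main theorem gives the return probability and the law of the range.

\begin{theorem}\label{thm:main}
Let $g_N\ge c\log N$, and let $c,B\in(0,\infty)$ be fixed.
\begin{enumerate}
\item We have $u_N(m)=s_N+(1+o(1))t_m$, uniformly in even $m\in[2,B\log N]$.
\item Let $m\to\infty$ with $m\le B\log N$. Then
\begin{equation}\label{eq:moments}
 \BEx[W_m^k]=\theta_N\alpha^k+(1-\theta_N)\beta^k+o(1)
\end{equation}
for every fixed integer $k\ge1$. In particular, $\theta_N\to\theta$ implies
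$W_m\Rightarrow\theta\delta_\alpha+(1-\theta)\delta_\beta$.
\end{enumerate}
\end{theorem}

Near the center $m_N^*$, first returns also have a two-term expansion.

\begin{theorem}\label{thm:critical}
Let $g_N\ge c\log N$ with $c>0$ fixed, and let $0\le w_N=o(\log N)$. Then
\[
 f_N(m)=\beta^2s_N+f_{\mathbb T}(m)+o(t_m)=\beta^2s_N+(1+o(1))\alpha^2t_m
\]
uniformly in $|m-m_N^*|\le w_N$. If $m-m_N^*\to x\in[-\infty,\infty]$ within
this window, then $W_m$ converges in law, with all its moments, to
$\theta\delta_\alpha+(1-\theta)\delta_\beta$, where
$\theta=(1+e^{\gamma x})^{-1}$.
\end{theorem}

Well beyond the center, the girth may diverge arbitrarily slowly.

\begin{theorem}\label{thm:supercritical}
If $g_N\to\infty$ and $m/\log N\to C\in(\gamma^{-1},\infty)$, then
$W_m\to\beta$ in probability under the bridge law.
\end{theorem}

All four theorems rest on Lemma~\ref{lem:sphere}. Theorem~\ref{thm:main} is
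proved in Sections~\ref{sec:tree}, \ref{sec:projection} and~\ref{sec:range}.
In~\cite{B} the range is replaced by a sum of local indicators, the error is
controlled through cyclic gaps and a sharp convolution bound, and all joint
moments of the indicators are computed by inclusion--exclusion and a
loop-deletion bijection. None of these steps is needed here, and neither are
generating functions. Besides Stirling's formula, the proof of
Theorem~\ref{thm:main} quotes two textbook facts.
\begin{itemize}
\item The ballot theorem~\cite[Chapter III]{F}: for $j,k\ge1$, the probability
that simple random walk on $\mathbb Z$ first hits $-k$ at time $j$ is $k/j$
times the probability that it is at $-k$ at time $j$.
\item Hoeffding's inequality~\cite{H}: a sum of $n$ independent variables,
each confined to an interval of length $L$, exceeds its mean by at least
$x\ge0$ with probability at most $e^{-2x^2/(nL^2)}$.
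\end{itemize}
Implicit constants in $O(\cdot)$ depend only on $D$, $B$ and $c$.

\section{Tree returns and averaging over spheres}\label{sec:tree}

Fix a covering map $\TT\to G_N$ that sends the root $\wt o$ to $o$, and realize
$X$ as the image of simple random walk $Y$ on $\TT$ started at $\wt o$. Write
$|y|$ for the distance from $\wt o$ to $y$, and $\CC_r=\{Y_r=\wt o\}$. Let
$\wt H_m$ and $\wt W_m$ be the height and the normalized range of $Y$.

We use a standard Doob transform of $Y$; see~\cite{W} for background. Choose
an end of $\TT$, so that each vertex has one parent and $q$ children. Under
$\QQ$, the walk moves to the parent with probability $1/2$ and to each child
with probability $1/(2q)$. The generation $S_j$ of $Y_j$, counted from
$S_0=0$, is then simple random walk on $\mathbb Z$. A path $\omega$ of length
$r$ with $S_r=k$ makes $(r+k)/2$ steps to a child, so
\[
 \PP(\omega)=D^{-r}=\rho^rq^{k/2}\,\QQ(\omega).
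\]
In particular, the two walks have the same bridges, and
$\QQ(\CC_r)=\rho^{-r}t_r$. Under $\PP$, the law of $Y_r$ is uniform on each
sphere, and the $q^k$ descendants of $\wt o$ in generation $k$ fill at least
half of the sphere of radius $k$. Hence
\begin{equation}\label{eq:radial}
 \PP(|Y_r|=k)\le2\rho^rq^{k/2}\,\QQ(S_r=k).
\end{equation}

One count gives all the tree constants. Let $K$ be the number of times
$0\le j<m$ with $Y_j=\wt o$.

\begin{lemma}\label{lem:tree}
As $m\to\infty$ through even integers,
\[
 t_m\sim b_Dm^{-3/2}\rho^m,\qquad
 \PP(K=k\mid\CC_m)\longrightarrow k\alpha^2(1-\alpha)^{k-1}\quad(k\ge1),
\]
and these limits sum to one. The probability that $Y$ never returns to $\wt o$
is $\beta$ under $\PP$ and $\alpha$ under $\QQ$.
\end{lemma}

\begin{proof}
On $\CC_m\cap\{K=k\}$, where $1\le k\le m/2$, the distances $(|Y_j|)_{j\le m}$
form a Dyck path, that is, a nonnegative $\pm1$ path from $0$ to $0$, with $k$
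excursions. Since $1-\alpha=D/(2q)$, each such path has probability
$D^{-m}D^kq^{m/2-k}=\rho^m(1-\alpha)^k2^{-(m-k)}$. Erasing the first step of
every excursion is a bijection onto the $\pm1$ paths of length $m-k$ that
first hit $-k$ at their last step. By the ballot theorem,
\begin{equation}\label{eq:ballot}
 \PP(\CC_m,K=k)=\rho^m(1-\alpha)^kh_{m,k},\qquad
 h_{m,k}=\frac{k}{m-k}\binom{m-k}{m/2}2^{-(m-k)}.
\end{equation}
Stirling's formula gives $m^{3/2}h_{m,k}\to\sqrt{2/\pi}\,k$ for fixed $k$. It
also gives $m^{3/2}h_{m,k}=O(k)$ uniformly, as $m-k\ge m/2$. By dominated
convergence,
\[
 m^{3/2}\rho^{-m}t_m\longrightarrow\sqrt{2/\pi}\sum_{k\ge1}k(1-\alpha)^k
 =\sqrt{2/\pi}\,\frac{1-\alpha}{\alpha^2}=b_D .
\]
Dividing \eqref{eq:ballot} by $t_m$ gives the limit law of $K$.

Under $\QQ$, the first return is at time $m$ with probability
$(1-\alpha)h_{m,1}$, and $\sum_mh_{m,1}=1$ because simple random walk on
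$\mathbb Z$ hits $-1$ almost surely. Under $\PP$, gambler's ruin for $|Y|$
gives return probability $1/q=1-\beta$.
\end{proof}

Call an event for $Y$ \emph{symmetric} if it is invariant under all
automorphisms of $\TT$ that fix $\wt o$. Fix $B$, and put
\[
 \ell=\min\{g_N,\log_qN\},\qquad
 \varepsilon_N=4N^{-1/2}+2(B\log N+1)\,e^{-\ell^2/(2B\log N)}.
\]
In all cases $\varepsilon_N=O(\log N)$. If $g_N\ge c\log N$, then
$\varepsilon_N=O(N^{-\delta})$ for some $\delta>0$.

\begin{lemma}\label{lem:sphere}
Let $1\le r\le B\log N$, with $r$ even if $G_N$ is bipartite. Every symmetric
event $A$ determined by $Y_0,\ldots,Y_r$ satisfies
\begin{equation}\label{eq:sphere}
 \bigl|\PP(A,X_r=o)-\PP(A\cap\CC_r)-s_N\PP(A)\bigr|\le\varepsilon_N\rho^r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_k$ be the proportion of the sphere $\{|y|=k\}$ that projects to $o$.
By symmetry, $\PP(A,Y_r=y)$ depends only on $|y|$, so
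$\PP(A,X_r=o)=\EE[\one_A\nu_{|Y_r|}]$. The left side of \eqref{eq:sphere} is
therefore at most $\EE\, e_{|Y_r|}$, where
\[
 e_k=|\nu_k-\one_{\{k=0\}}-s_N|.
\]
Only $k\le r$ of the same parity as $r$ occur. For these $k$ we claim that
\begin{equation}\label{eq:ek}
 e_k=s_N\quad(k<g_N),\qquad e_k\le(k+1)q^{-k/2}\quad(k\ge1).
\end{equation}
The first assertion holds because a geodesic of $\TT$ projects to a
nonbacktracking walk, which cannot close in fewer than $g_N$ steps unless it
is trivial.

The second is the classical bound for nonbacktracking walks
(see~\cite{LPS,ABLS}), and we include its proof. One step from a uniform point
of the sphere of radius $k\ge1$ leads to a uniform point of the next sphere
with probability $q/D$, and of the previous one otherwise. Thus
$\nu_k=p_k(P_N)(o,o)$, where $p_0=1$, $p_1(\lambda)=\lambda$ and
$D\lambda p_k=qp_{k+1}+p_{k-1}$. This recursion gives $p_k(\pm1)=(\pm1)^k$ and
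\[
 q^{k/2}p_k(\rho\cos\varphi)
 =\frac2D\cos k\varphi+\frac{D-2}D\,\frac{\sin(k+1)\varphi}{\sin\varphi},
\]
since both sides satisfy $y_{k+1}+y_{k-1}=2y_k\cos\varphi$ and agree at
$k=0,1$. So $|p_k|\le(k+1)q^{-k/2}$ on $[-\rho,\rho]$. The spectral measure of
$P_N$ at $o$ has mass $1/N$ at $1$, and also at $-1$ in the bipartite case.
These atoms contribute $s_N$ to $\nu_k$. The remaining mass is at most one and
lies in $[-\rho,\rho]$, which proves \eqref{eq:ek}.

Use the first part of \eqref{eq:ek} for $k<\ell$ and the second for
$k\ge\ell$. By \eqref{eq:radial},
\[
 \EE\, e_{|Y_r|}\le2\rho^r\bigl(s_Nq^{\ell/2}+(r+1)\,\QQ(S_r\ge\ell)\bigr)
 \le\varepsilon_N\rho^r,
\]
because $s_Nq^{\ell/2}\le2N^{-1/2}$ and $\QQ(S_r\ge\ell)\le e^{-\ell^2/(2r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:tree}, $\rho^m=O(m^{3/2}t_m)$ for all even $m\ge2$. Hence
$m\varepsilon_N\rho^m=O(N^{-\delta}m^{5/2}t_m)=o(t_m)$, uniformly in
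$2\le m\le B\log N$. Take $A$ to be the sure event in \eqref{eq:sphere}.
\end{proof}

We have just seen that logarithmic girth implies
\begin{equation}\label{eq:small}
 m\,\varepsilon_N\rho^m=o(s_N+t_m).
\end{equation}
Whenever \eqref{eq:small} holds, Lemma~\ref{lem:sphere} gives
$u_N(m)\sim s_N+t_m$. Dividing \eqref{eq:sphere} by $u_N(m)$ then yields
\begin{equation}\label{eq:mixture}
 \BPr(A)=\theta_N\PP(A\mid\CC_m)+(1-\theta_N)\PP(A)+o(1),
\end{equation}
uniformly over symmetric events $A$ determined by $Y_0,\ldots,Y_m$.

\section{The maximum distance}

This section is needed only for Theorem~\ref{thm:height}. As in~\cite{B}, we
compare with a uniform Dyck path and rotate a one-dimensional bridge. Both
tails of the height come from a single reflection.

\begin{lemma}\label{lem:height}
Under $\PP(\,\cdot\mid\CC_m)$ we have $\wt H_m=\Theta_{\PP}(\sqrt m)$.
\end{lemma}

\begin{proof}
The law of $(|Y_j|)_{j\le m}$ has density proportional to $(D/q)^K$ with
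respect to the uniform law $\mathsf D$ on Dyck paths, and the normalizing
constant is at least one. For any set $E$ of Dyck paths and any $k$, therefore,
$\PP(E\mid\CC_m)\le\PP(K>k\mid\CC_m)+(D/q)^k\,\mathsf D(E)$. Since $K$ is tight
by Lemma~\ref{lem:tree}, it suffices to prove the claim under $\mathsf D$.

Take a uniform $\pm1$ path from $0$ to $-1$ with $m+1$ steps, maximum $M^+$ and
minimum $-M^-$. By the cycle lemma~\cite{DM}, rotating its steps to start at
the first minimum and dropping the last step gives a sample from $\mathsf D$.
The height of this sample is within one of $M^++M^-$. For integers
$h\sim x\sqrt m$ with $x>0$, reflection and Stirling's formula give
\[
 \PP(M^+\ge h)=\PP(M^-\ge h+1)
 =\binom{m+1}{m/2+h+1}\Big/\binom{m+1}{m/2}\longrightarrow e^{-2x^2}.
\]
Thus $M^+$ and $M^-$ are both $\Theta_{\PP}(\sqrt m)$, and so is their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
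The covering map is an isomorphism between the balls of radius
$\lfloor g_N/2\rfloor-1$ about the roots. A bridge with
$H_m<\lfloor g_N/2\rfloor$ thus has a closed lift and $H_m=\wt H_m$. So outside
$\CC_m$, every bridge has $\lfloor g_N/2\rfloor\le H_m\le m/2$. Given $\CC_m$,
the lift is a tree bridge. As $H_m\le\wt H_m$ and $\sqrt m=o(g_N)$,
Lemma~\ref{lem:height} shows that in this case $H_m=\wt H_m$ with probability
tending to one, and $H_m=\Theta_{\PP}(\sqrt{\log N})$.

The weight of the closed case is $\BPr(\CC_m)=t_m/u_N(m)=\theta_N+o(1)$. By
Lemma~\ref{lem:tree} and the definition of $m_N^*$,
\begin{equation}\label{eq:odds}
 \frac{t_m}{s_N}\sim\Bigl(\frac{\log N}{\gamma m}\Bigr)^{3/2}e^{-\gamma(m-m_N^*)}
 \qquad(m\asymp\log N).
\end{equation}
Hence $m-m_N^*\to x\in[-\infty,\infty]$ implies
$\theta_N\to(1+e^{\gamma x})^{-1}$, and all three assertions follow.
\end{proof}

\section{Returns created by the projection}\label{sec:projection}

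The projection loses range only through loops whose lifts do not close. The
walk from $x$ makes such a loop in its first $r$ steps with probability
$P_N^r(x,x)-t_r$. Let $\Delta_r$ be the maximum of this over $x$, so that
$\Delta_r=0$ for $r<g_N$. The spectral theorem gives $P_N^r(x,x)\le s_N+\rho^r$.
Combining this with Lemma~\ref{lem:sphere} for the root $x$, we get
\begin{equation}\label{eq:delta}
 \Delta_r\le s_N+\min\{1,\varepsilon_N\}\,\rho^r\qquad(1\le r\le B\log N).
\end{equation}
In the case excluded from that lemma, $G_N$ is bipartite and $r$ is odd, so
$\Delta_r=0$.

\begin{lemma}\label{lem:projection}
If $g_N\to\infty$, $m\to\infty$, $m\le B\log N$ and \eqref{eq:small} holds,
then $\BEx|\wt W_m-W_m|\to0$.
\end{lemma}

\begin{proof}
The difference $m(\wt W_m-W_m)$ counts the times $j<m$ at which $Y$ visits a
new vertex and $X$ does not. It is at most the number of pairs $0\le i<j<m$
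with $X_i=X_j$ and $Y_i\ne Y_j$. For each of the $m-r$ pairs with $j-i=r$, the
probability that this happens and $X_m=o$ is
\[
 \sum_xP_N^i(o,x)\bigl(P_N^r(x,x)-t_r\bigr)P_N^{m-j}(x,o)
 \le\Delta_r\,u_N(m-r)\le\Delta_r(s_N+\rho^{m-r}).
\]
Insert \eqref{eq:delta} and sum the four terms of the product separately:
\begin{align*}
 u_N(m)\,\BEx|\wt W_m-W_m|
 &\le\frac1m\sum_{g_N\le r<m}(m-r)\Delta_r(s_N+\rho^{m-r})\\
 &=O\Bigl(ms_N^2+\frac{s_N}m+s_N\rho^{g_N}+m\varepsilon_N\rho^m\Bigr).
\end{align*}
Each term is $o(s_N+t_m)$, and $u_N(m)\sim s_N+t_m$.
\end{proof}

\section{The law of the range}\label{sec:range}

It remains to find the range on the tree. For the free walk, the limit goes
back to the argument of Dvoretzky and Erd\H{o}s~\cite{DE}, and for the bridge
it is a case of~\cite[Theorem 3]{BIK}. We obtain both from an upper tail bound
and the mean. This is the scheme of~\cite[Theorem 1 and Lemma 3]{BIK}, where
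it requires subexponential decay of the return probabilities. That fails under
$\PP$, but it holds under $\QQ$, which has the same bridges.

We view $\TT$ as the Cayley graph of the free product of $D$ groups of order
two. A path from $\wt o$ is then a word in $D$ letters, and under $\PP$ the
letters are independent and uniform.

\begin{lemma}\label{lem:range}
As $m\to\infty$ through even integers,
\[
 \EE|\wt W_m-\beta|\to0,\qquad \EE\bigl[\,|\wt W_m-\alpha|\bigm|\CC_m\bigr]\to0.
\]
\end{lemma}

\begin{proof}
Work first under $\PP$ with $\kappa=\beta$, or under $\QQ$ with
$\kappa=\alpha$. Both transition kernels are invariant under the
automorphisms fixing the chosen end, which act transitively on vertices. Let
$\tau$ be the first return time to $\wt o$. Counting vertices by their last
visits shows that the mean of $\wt W_L$ is the average over $0\le j<L$ of the
probabilities of $\{\tau>j\}$. By Lemma~\ref{lem:tree}, it tends to $\kappa$.

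Given $\eta>0$, fix $L$ for which this mean is below $\kappa+\eta/2$. The range
$m\wt W_m$ is at most the sum of the ranges of $\lceil m/L\rceil$ consecutive
blocks of $L$ times. These are independent copies of $L\wt W_L\in[0,L]$. By
Hoeffding's inequality, the probability of $\{\wt W_m>\kappa+\eta\}$ decays
exponentially in $m$. Since $\QQ(\CC_m)\sim b_Dm^{-3/2}$, we also have
\[
 \PP(\wt W_m>\alpha+\eta\mid\CC_m)
 \le\frac{\QQ(\wt W_m>\alpha+\eta)}{\QQ(\CC_m)}\longrightarrow0.
\]
As $\wt W_m\le1$, it follows that $\EE(\wt W_m-\beta)_+\to0$ and
$\EE[(\wt W_m-\alpha)_+\mid\CC_m]\to0$. Because $|z|=2z_+-z$, it is now enough
that the means converge to $\beta$ and $\alpha$. For the free walk this was
shown above.

For the bridge, let $K_i$ be the number of times $0\le j<m$ with $Y_j=Y_i$.
Each visited vertex contributes one to $\sum_{i<m}1/K_i$, so this sum is
$m\wt W_m$. The bridge is a uniform word of length $m$ whose product is the
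identity. A cyclic shift by $i$ letters permutes these words and turns $K_i$
into $K_0=K$. Therefore, by Lemma~\ref{lem:tree},
\[
 \EE[\wt W_m\mid\CC_m]=\EE[1/K\mid\CC_m]
 \longrightarrow\sum_{k\ge1}\alpha^2(1-\alpha)^{k-1}=\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The events $\{\wt W_m^k>z\}$ are symmetric. Integrating \eqref{eq:mixture} over
$z\in[0,1]$ gives
\[
 \BEx[\wt W_m^k]=\theta_N\EE[\wt W_m^k\mid\CC_m]+(1-\theta_N)\EE[\wt W_m^k]+o(1).
\]
The function $w\mapsto w^k$ is Lipschitz on $[0,1]$. So
Lemma~\ref{lem:projection} allows us to replace $\wt W_m$ by $W_m$ on the
left, and by Lemma~\ref{lem:range} the expectations on the right tend to
$\alpha^k$ and $\beta^k$. This is \eqref{eq:moments}. On $[0,1]$, convergence
of moments implies convergence in law.
\end{proof}

\section{First returns near the critical center}

To prove Theorem~\ref{thm:critical}, fix $B>\gamma^{-1}$ and apply
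Lemma~\ref{lem:sphere} to the symmetric event
\[
 A=\bigl\{Y_j\notin\{Y_0,Y_m\}\text{ for all }0<j<m\bigr\},
\]
for which $\PP(A\cap\CC_m)=f_{\mathbb T}(m)$.

Put $n=m/2$, and recall that $t_r=\rho^r\QQ(\CC_r)\le\rho^r$. The events
$\{Y_j\ne Y_0\text{ for }0<j\le n\}$ and $\{Y_j\ne Y_m\text{ for }n\le j<m\}$
depend on disjoint sets of letters, so they are independent. Reversing the
letters shows that both have probability $\PP(\tau>n)=\beta+O(\rho^n)$. Their
intersection contains $A$, and the difference has probability at most
$2\sum_{r>n}t_r$. Thus $\PP(A)=\beta^2+O(\rho^n)$.

If $X$ first returns to $o$ at time $m$, then $A\cap\{X_m=o\}$ occurs. Any
other path in that event splits into two loops at $o$, neither of which has a
closed lift. By \eqref{eq:delta},
\[
 0\le\PP(A,X_m=o)-f_N(m)\le\sum_{r=1}^{m-1}\Delta_r\Delta_{m-r}
 =O(ms_N^2+\varepsilon_Ns_N+m\varepsilon_N\rho^m).
\]
Together with \eqref{eq:sphere}, these estimates give
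\[
 f_N(m)=f_{\mathbb T}(m)+\beta^2s_N
 +O\bigl(m\varepsilon_N\rho^m+s_N(\rho^{m/2}+ms_N+\varepsilon_N)\bigr).
\]
We already know that $m\varepsilon_N\rho^m=o(t_m)$. Uniformly in the window,
$s_N=N^{o(1)}t_m$ by \eqref{eq:odds}, while $\rho^{m/2}+ms_N+\varepsilon_N$ is
eventually below a fixed negative power of $N$. So the error is $o(t_m)$.
Finally, $f_{\mathbb T}(m)/t_m=\PP(K=1\mid\CC_m)\to\alpha^2$ by
Lemma~\ref{lem:tree}. The assertion about $W_m$ follows from
Theorem~\ref{thm:main}(2) and \eqref{eq:odds}.\qed

\section{Supercritical concentration for slowly diverging girth}

The proof of Theorem~\ref{thm:main}(2) used the girth only through
\eqref{eq:small} and $g_N\to\infty$. In the setting of
Theorem~\ref{thm:supercritical}, take $B>C$. Since $\varepsilon_N=O(\log N)$
and $\gamma C>1$,
\[
 m\varepsilon_N\rho^m\le N^{-\gamma C+o(1)}=o(s_N).
\]
Thus \eqref{eq:small} holds, and with it \eqref{eq:moments}. Also
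$\theta_N\le\rho^m/s_N\to0$. Hence $W_m\Rightarrow\delta_\beta$, which is
Theorem~\ref{thm:supercritical}.\qed

\end{document}
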